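\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide,enumerate}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\del}{\partial}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sM}{\mathsf{M}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[The zero-diffusion limit with vanishing species]{The Zero-Diffusion Limit for Multicomponent Compressible Flows with Vanishing Partial Densities}
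\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-diffusion limit is studied for a Type-I model of inviscid mixtures with Maxwell--Stefan diffusion of strength $\epsilon$ and heat conduction of strength $\kappa$. For ideal gases, with partial densities allowed to vanish, smooth solutions are shown to exist on any closed time interval on which the limit flow is smooth, once $\epsilon$ is small, and to converge at the optimal rate $\epsilon$, uniformly in $\kappa$. No a priori bounds are assumed, and $\kappa$ may tend to zero as well. The same holds for non-ideal mixtures if $\kappa\gtrsim\epsilon^2$, and an example shows that this exponent is sharp. Finally, when the limit flow has positive densities, the relative entropy estimate of Georgiadis and Tzavaras for bounded solutions is improved from order $\epsilon$ to order $\epsilon^2$.
\end{abstract}


\maketitle

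\section{Introduction}

In many flows of mixtures a constituent is present in one region and absent from another. Fuel and oxidizer occupy opposite sides of a flame, and a jet of helium may enter air that contains none. Diffusion is usually weak in such flows, and it is common to neglect it. To justify this step one needs a theory of the zero-diffusion limit that admits vanishing partial densities.

We consider, on the torus $\T^3$, the Type-I model for $n\ge2$ constituents derived in \cite{BDre,GT}:
\begin{align}
\label{mass}
\del_t\rho_i+\diver(\rho_iv+J_i)&=0,\qquad i=1,\dots,n,\\
\label{mom}
\del_t(\rho v)+\diver(\rho v\otimes v)+\nabla p&=0,\\
\label{energy}
\del_t\big(\rho e+\tfrac12\rho|v|^2\big)+\diver\big((\rho e+\tfrac12\rho|v|^2+p)v\big)&=\diver\Big(\kappa k\nabla\theta-\sum_i\hat h_iJ_i\Big).
\end{align}
The diffusive fluxes $J_i=\rho_iu_i$ solve the Maxwell--Stefan system
\begin{equation}\label{MS}
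-\theta\sum_{j\ne i}b_{ij}(\rho_jJ_i-\rho_iJ_j)=\epsilon d_i,\qquad \sum_iJ_i=0,
\end{equation}
with driving forces
\begin{equation}\label{forces}
d_i=\rho_ig_i-Y_i\nabla p,\qquad g_i=\nabla\mu_i+\frac{\hat h_i-\mu_i}{\theta}\nabla\theta .
\end{equation}
The unknown is $U=(\omega,v)$, where $\omega=(\rho_1,\dots,\rho_n,\theta)$ collects the partial densities and the temperature, and $v$ is the barycentric velocity. We write $\rho=\sum_i\rho_i$ and $Y_i=\rho_i/\rho$. The $\hat h_i(\omega)$ are the specific enthalpies, so that $\rho_i\hat h_i$ is the quantity $\rho_ie_i+p_i$ of \cite{GT}. The $b_{ij}(\omega)$ are friction coefficients, $\kappa k(\omega)$ is the heat conductivity, and $\epsilon,\kappa$ are parameters. The free energy $\rho\psi(\omega)$ determines
\begin{equation}\label{const}
\mu_i=(\rho\psi)_{\rho_i},\qquad \rho\eta=-(\rho\psi)_\theta,\qquad \rho e=\rho\psi+\theta\rho\eta,\qquad p=\sum_i\rho_i\mu_i-\rho\psi .
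\end{equation}
By the \emph{limit system} we mean \eqref{mass}--\eqref{energy} with $J_i=0$ and with a parameter $\bar\kappa\ge0$ in place of $\kappa$. Its solutions are denoted by $\bar U$.

Georgiadis and Tzavaras \cite[Section 4]{GT} compared $U$ with $\bar U$ by the relative entropy method of \cite{Daf,CT}. Their estimate has the form
\begin{equation}\label{GTest}
\int_{\T^3}I(U|\bar U)\,dx\le C\int_{\T^3}I(U_0|\bar U_0)\,dx+C\epsilon
\end{equation}
if $\bar\kappa=\kappa$, with an extra error $C\kappa$ if $\bar\kappa=0$. Here $I(U|\bar U)$ behaves like $|U-\bar U|^2$, so the rate in $L^2$ is $\sqrt\epsilon$. The result is conditional, since classical solutions are assumed to exist on a common time interval and to obey uniform bounds. It also requires $\psi\in C^3$ on the closure of the range of the solutions. For the ideal gas this forces a uniform lower bound on every partial density, a difficulty pointed out in \cite[Section 5]{GT}. The restriction persists in the later works \cite{GJT,GT2}.

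The theory of strong solutions for compressible mixtures \cite{GM,BDru,PSZ} rests on entropic variables, following \cite{Kaw}, and so needs positive partial densities. In that setting, uniform estimates for symmetric hyperbolic--parabolic systems with small second-order terms are available, see \cite{GY}. Vanishing species have been treated for Maxwell--Stefan diffusion without mean flow \cite{HMPW}, for weak solutions of isothermal viscous flows \cite{Dru}, and for two-fluid flows without diffusion \cite{RT}. We know of no such result for \eqref{mass}--\eqref{MS}, even for a fixed $\epsilon$. The obstacle is the pressure gradient in \eqref{forces}. It couples diffusion to sound waves so that, at a state where a single species is present, in general no matrix symmetrizes both (Section \ref{sec:gas}).

Our first objective is an unconditional theory on the whole range $\rho_i\ge0$. Let $m\ge4$, and let $\bar U$ be a solution of the limit system on $[0,T]$ that issues from data in $H^{m+1}$ and is bounded in $H^m$. Theorems \ref{thm:exist} and \ref{thm:conv} show that, for small $\epsilon+|\kappa-\bar\kappa|$, the solution $U$ with the same data exists on $[0,T]$, is uniformly bounded in $H^m$, and satisfies
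\begin{equation}\label{mainest}
\sup_{0\le t\le T}\|U(t)-\bar U(t)\|_{H^{m-2}}\le C\big(\epsilon+|\kappa-\bar\kappa|\big).
\end{equation}
For ideal gases $\epsilon$ and $\kappa$ are unrelated. For mixtures with general enthalpies we require $\kappa\gtrsim\epsilon^2$. The main tool is a regularization of the \emph{inverse} of the entropy Hessian, in the directions in which diffusion acts and by an amount of order $\epsilon$. The resulting weighted norm is used for the highest derivatives only.

Second, we return to the setting of \cite{GT}, where $\bar U$ has positive densities and no derivative of $U$ is controlled. Under the same condition on $\kappa$, Theorem \ref{thm:relen} replaces the errors $\epsilon$ and $\kappa$ in \eqref{GTest} by $\epsilon^2$ and $\kappa^2$. It covers the ideal gas with no lower bound on the partial densities of $U$.

Third, we show that these results are sharp in three respects. The rate in \eqref{mainest} is attained (Proposition \ref{prop:rate}). For general enthalpies the uniform bounds fail when $\kappa=\epsilon^{2+b}$ with any $b>0$, because the diffusive flux can amplify sound (Theorem \ref{thm:counter}). For the ideal gas, \eqref{GTest} cannot hold with constants that remain bounded as a partial density of $\bar U$ tends to zero (Proposition \ref{prop:infinite}), so the change of metric in \eqref{mainest} is necessary.

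The paper is organized as follows. Section \ref{sec:structure} contains the hypotheses and the algebraic structure of the model, and Section \ref{sec:estimates} the energy estimates. The existence and convergence theorems are stated and proved in Section \ref{sec:limit}. Section \ref{sec:sharp} concerns sharpness, and Section \ref{sec:gas} ideal gases. The relative entropy identity is derived in the appendix.

\section{Dissipative structure up to the boundary of the state space}\label{sec:structure}

\subsection{Hypotheses}
Let $\cC=\{\omega:\rho_i\ge0\text{ for all }i,\ \rho>0,\ \theta>0\}$. Let $\cO$ be a relatively open subset of $\cC$, and let $\cO^\circ$ be the part of $\cO$ where all $\rho_i>0$. A function is \emph{smooth} on $\cO$ if it extends to a $C^\infty$ function on a neighborhood of $\cO$ in $\R^{n+1}$. Throughout we assume:
\begin{enumerate}
\item[(H$_1$)] $\rho\psi=\theta\sum_iR_i\rho_i\log\rho_i+F(\omega)$, with constants $R_i>0$ and $F$ smooth on $\cO$. On $\cO$ we have $F_{\theta\theta}<0$, and the matrix $\big(R_i\theta\delta_{ij}+\sqrt{\rho_i\rho_j}\,F_{\rho_i\rho_j}\big)$ is positive definite.
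\item[(H$_2$)] $k>0$, $b_{ij}=b_{ji}>0$ and $\hat h_i$ are smooth on $\cO$, and $\sum_i\rho_i\hat h_i=\rho e+p$.
\end{enumerate}
The functions $p$, $\rho e$ and $\rho c_v:=(\rho e)_\theta=-\theta F_{\theta\theta}>0$ are then smooth on $\cO$. If $\cO=\cO^\circ$, hypothesis (H$_1$) holds for every smooth free energy with $\nabla^2_{(\rho_1,\dots,\rho_n)}(\rho\psi)>0$ and $(\rho\psi)_{\theta\theta}<0$, which are the stability conditions of \cite{GT}.

Fix $C_0>0$. The parameters always satisfy $0<\epsilon\le1$ and $0\le\kappa,\bar\kappa\le1$. We call $(\epsilon,\kappa)$ \emph{admissible} if
\begin{enumerate}
\item[(H$_3$)] either (a) each difference $\hat h_i-\hat h_n$ is a smooth function of $\theta$ alone, or (b) $\epsilon^2\le C_0\kappa$.
\end{enumerate}
A \emph{classical solution} has $U,\nabla U,\nabla^2U,\del_tU$ continuous and $\omega\in\cO$. We write $\|\cdot\|$ for the $L^2$ norm and $D_t=\del_t+v\cdot\nabla$. The constants in $\lesssim$, $\simeq$ and $O(\cdot)$ never depend on $\epsilon$, $\kappa$, $\bar\kappa$ or on the parameters $\delta$, $\nu$ introduced below. In this section they depend only on a compact set $\cK\subset\cO$ that contains $\omega$.

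\subsection{Quasilinear form}
Vectors in $\R^{n+1}$ have components indexed by $1,\dots,n,\theta$, and $\mathbf e_1,\dots,\mathbf e_n,\mathbf e_\theta$ is the standard basis. We denote by $p_\omega$ the gradient of $p$ in $\omega$. Set
\[
r_0=\frac{\mathbf e_\theta}{\rho c_v},\qquad r_i=\mathbf e_i+\big(\hat h_i-(\rho e)_{\rho_i}\big)r_0,\qquad a=\sum_i\rho_ir_i,\qquad \tilde r_i=r_i-\frac a\rho .
\]
Since $\rho e+p-\sum_i\rho_i(\rho e)_{\rho_i}=\theta p_\theta$, we have $a=(\rho_1,\dots,\rho_n,\theta p_\theta/(\rho c_v))$. For classical solutions, \eqref{mass}--\eqref{energy} is equivalent to the case $\nu=0$ of
\begin{equation}\label{quasi}
\begin{aligned}
D_t\omega+a\diver v+\cM&=\kappa r_0\diver(k\nabla\theta)+\nu\Delta\omega,\\
D_tv+\rho^{-1}p_\omega\cdot\nabla\omega&=\nu\Delta v,
\end{aligned}
\end{equation}
where
\[
\cM=\sum_ir_i\diver J_i+r_0\sum_iJ_i\cdot\nabla\hat h_i .
\]
The artificial viscosity $\nu\in[0,\epsilon]$ will serve to construct solutions.

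On $\cO^\circ$ the entropy symmetrizer is the block diagonal matrix
\[
Q=\operatorname{diag}\big(\nabla^2_{(\rho_1,\dots,\rho_n)}(\rho\psi),\ \rho c_v/\theta\big).
\]
The relations $\theta(\mu_i)_\theta=\mu_i-(\rho e)_{\rho_i}$ and $\nabla p=\sum_i\rho_ig_i$ give
\begin{equation}\label{Qid}
g_i=r_i\cdot Q\nabla\omega,\qquad Qa=p_\omega,\qquad d_i=\rho_i\,\tilde r_i\cdot Q\nabla\omega=\rho_i\Big(g_i-\sum_jY_jg_j\Big).
\end{equation}
Although $Q$ is singular where $\rho_i=0$, we have $\rho_i\tilde r_i\cdot Q\xi=R_i\theta\xi_i+\rho_i\ell^0_i\cdot\xi$ with $\ell_i^0$ smooth on $\cO$. This defines $d_i$ on all of $\cO$.

Parts (ii) and (iii) of the next lemma are essentially known, see \cite{Gio,HMPW,HJT}. We include the short proof.

\begin{lemma}\label{lem:alg}
\begin{enumerate}[(i)]
\item The matrix $P=Q^{-1}$ extends smoothly to $\cO$. It satisfies $Pp_\omega=a$ and
\begin{equation}\label{Pform}
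P_{ij}=\frac{\rho_i\delta_{ij}}{R_i\theta}+\rho_i\rho_jG_{ij},\quad P_{i\theta}=0,\quad P_{\theta\theta}=\frac{\theta}{\rho c_v},\quad \lambda\cdot P\lambda\simeq\sum_i\rho_i\lambda_i^2+\lambda_\theta^2,
\end{equation}
with smooth $G_{ij}$.
\item System \eqref{MS} has a unique solution $J=-\epsilon\sA(\omega)\nabla\omega$. Here $\sum_i(\sA\xi)_i=0$ and
\begin{equation}\label{Aform}
(\sA\xi)_i=D_i\xi_i+\rho_i\,\ell_i\cdot\xi,
\end{equation}
with $D_i>0$ and $\ell_i$ smooth on $\cO$.
\item There is a smooth symmetric $n\times n$ matrix $\sM$, with $\sM(1,\dots,1)^\top=0$, such that $J=-\epsilon\sM g$ on $\cO^\circ$ and $\sA P\lambda=\sM(\tilde r_i\cdot\lambda)_{i=1}^n$ on $\cO$. Moreover,
\begin{equation}\label{Mform}
y\cdot\sM y\simeq\sum_i\rho_i(y_i-Y\cdot y)^2,\qquad |\sM y|\lesssim\sum_i\rho_i|y_i|.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\Sigma=\operatorname{diag}(\rho_i/(R_i\theta))$ and $F''=(F_{\rho_i\rho_j})$. The matrix $\mathbb I+\Sigma F''$ has the same eigenvalues as $\mathbb I+\Sigma^{1/2}F''\Sigma^{1/2}$, which is positive definite by (H$_1$). The density block of $P$ equals
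\[
\Sigma^{1/2}(\mathbb I+\Sigma^{1/2}F''\Sigma^{1/2})^{-1}\Sigma^{1/2}=\Sigma-\Sigma F''(\mathbb I+\Sigma F'')^{-1}\Sigma .
\]
This gives \eqref{Pform}, and $Pp_\omega=a$ follows from \eqref{Qid}.

(ii) Put $b_{ii}=1$ and $\beta_i=\theta\sum_jb_{ij}\rho_j>0$. Then \eqref{MS} reads $\sB J=-\epsilon d$, where
\[
(\sB J)_i=\beta_iJ_i-\theta\rho_i\sum_jb_{ij}J_j ,
\]
and $\sB$ maps the space $\{\sum_iJ_i=0\}$ into itself. For $J_i=\rho_iu_i$ in this space,
\begin{equation}\label{Bform}
u'\cdot\sB J=\frac\theta2\sum_{i,j}b_{ij}\rho_i\rho_j(u_i-u_j)(u_i'-u_j'),\qquad u\cdot\sB J\simeq\sum_i\rho_iu_i^2 .
\end{equation}
If $\sB J=0$, then $J_i=0$ whenever $\rho_i=0$, and \eqref{Bform} gives $J=0$. Hence $\sB^{-1}$ exists on this space and is smooth on $\cO$. The relation $\beta_iJ_i=-\epsilon d_i+\theta\rho_i\sum_jb_{ij}J_j$ yields \eqref{Aform} with $D_i=R_i\theta/\beta_i$.

(iii) Define $\sM y=\sB^{-1}\big(\rho_i(y_i-Y\cdot y)\big)_{i=1}^n$. The two identities follow from \eqref{Qid}. By continuity it suffices to prove the other claims on $\cO^\circ$. Write $(\sM y)_i=\rho_iu_i$, so that $y_i-Y\cdot y=\theta\sum_jb_{ij}\rho_j(u_i-u_j)$. By \eqref{Bform}, $\sM$ is symmetric and $y\cdot\sM y\simeq\sum_i\rho_iu_i^2$. The formula for $y_i-Y\cdot y$ gives $\sum_i\rho_i(y_i-Y\cdot y)^2\lesssim\sum_i\rho_iu_i^2$. The reverse bound follows from $y\cdot\sM y=\sum_i\rho_iu_i(y_i-Y\cdot y)$ and the Cauchy--Schwarz inequality. As in (ii), the $i$-th row of $\sM$ is $O(\rho_i)$. By symmetry, so is the $i$-th column.
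\end{proof}

\subsection{Two symmetrizers}
The first symmetrizer is the inverse of
\[
P^\delta=P+\delta\sum_i\tilde r_i\otimes\tilde r_i,\qquad 0<\delta\le1 .
\]
It is designed to be exact for mass diffusion. We use the weighted norms
\[
|\lambda|_\delta^2=\sum_i(\rho_i+\delta)|\lambda_i|^2+|\lambda_\theta|^2,\qquad
|\xi|_*^2=\sum_i\frac{|\xi_i|^2}{\rho_i+\delta}+|\xi_\theta|^2,\qquad
[y]^2=\sum_i(\rho_i+\delta)|y_i|^2 .
\]

\begin{lemma}\label{lem:reg}
There is $\delta_0=\delta_0(\cK)\in(0,1]$ such that the following holds for $\delta\le\delta_0$. If $\xi=P^\delta\lambda$ and $y_i=\tilde r_i\cdot\lambda$, then
\begin{gather}
\label{reg1}
\lambda\cdot\xi\simeq|\lambda|_\delta^2\simeq|\xi|_*^2,\\
\label{reg2}
\lambda\cdot a=p_\omega\cdot\xi-\delta\,\pi\cdot y,\qquad \lambda\cdot r_0=\xi_\theta/\theta-\delta\,\tau\cdot y,\\
\label{reg3}
\sA\xi=\sK y,\qquad y\cdot\sK y\gtrsim[y]^2,\qquad |\sK y|\lesssim[y].
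\end{gather}
Here $\pi_i=p_\omega\cdot\tilde r_i$, $\tau_i=(\tilde r_i)_\theta/\theta$, and $\sK y=\sM y+\delta\sA\sum_jy_j\tilde r_j$.
\end{lemma}

\begin{proof}
We have $\lambda\cdot\xi=\lambda\cdot P\lambda+\delta|y|^2$. Also $\lambda_i=y_i+a\cdot\lambda/\rho+O(|\lambda_\theta|)$ and $|a\cdot\lambda|^2\lesssim\lambda\cdot P\lambda$. This proves the first equivalence in \eqref{reg1}, and the second follows by inverting the two quadratic forms. For \eqref{reg2}, use $\lambda\cdot a=p_\omega\cdot P\lambda$, $\lambda\cdot r_0=(P\lambda)_\theta/\theta$ and $P\lambda=\xi-\delta\sum_iy_i\tilde r_i$.

The identity and the upper bound in \eqref{reg3} follow from Lemma \ref{lem:alg}(iii). Since $(\tilde r_j)_i=\delta_{ij}-Y_i$, formula \eqref{Aform} gives $(\sA\sum_jy_j\tilde r_j)_i=D_iy_i+O(\rho_i|y|)$. Since $\sum_i\rho_i\tilde r_i=0$, we have $Y\cdot y=0$. Therefore
\[
y\cdot\sK y\ge c\sum_i\rho_iy_i^2+\delta\Big(c|y|^2-C|y|\sum_i\rho_i|y_i|\Big)\ge(c-C'\delta)\sum_i\rho_iy_i^2+\frac{c\delta}2|y|^2 .\qedhere
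\]
\end{proof}

The second symmetrizer ignores mass diffusion and has no singularity. Define $S(\omega)$ by
\[
\xi\cdot S\xi=\frac{(\sum_ip_{\rho_i}\xi_i)^2}{\sum_i\rho_ip_{\rho_i}}+\sum_i\Big(\xi_i-Y_i\sum_{j=1}^n\xi_j\Big)^2+\frac{\rho c_v}\theta\xi_\theta^2 .
\]
By (H$_1$), $\sum_i\rho_ip_{\rho_i}=\theta\sum_iR_i\rho_i+\sum_{i,j}\rho_i\rho_jF_{\rho_i\rho_j}>0$. So $S$ is smooth and positive definite on $\cO$, and
\begin{equation}\label{Sid}
Sa=p_\omega,\qquad Sr_0=\mathbf e_\theta/\theta .
\end{equation}

\section{Uniform energy estimates}\label{sec:estimates}

In this section $(\epsilon,\kappa)$ is admissible, $0\le\nu\le\epsilon$, and $U$ is a classical solution of \eqref{quasi} on $[0,T]$ with
\begin{equation}\label{boot}
\omega\in\cK,\qquad \|U(t)\|_{W^{2,\infty}}\le L .
\end{equation}
Constants may depend on $\cK$, $L$, $C_0$ and the order of differentiation. From \eqref{quasi} and \eqref{boot},
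\begin{equation}\label{pointwise}
|J|+|\nabla J|\lesssim\epsilon,\qquad|\del_tU|\lesssim1,\qquad|D_t\rho_i|\lesssim\rho_i+\epsilon,\qquad|\nabla\rho_i|\lesssim\sqrt{\rho_i}.
\end{equation}
The last bound is Glaeser's inequality $|\nabla f|^2\le2\|\nabla^2f\|_{L^\infty}f$ for $f\ge0$, see \cite{Gla}.

\subsection{Linear estimates}
For unknowns $(\xi,w)\in\R^{n+1}\times\R^3$, set $\cJ=-\epsilon\sA\nabla\xi$ and consider
\begin{equation}\label{lin}
\begin{aligned}
D_t\xi+a\diver w+\sum_ir_i\diver(\cJ_i+\epsilon\phi_i)&+r_0\sum_iJ_i\cdot\big((\hat h_i)_\omega\cdot\nabla\xi\big)\\
&=\kappa r_0\diver(k\nabla\xi_\theta+\phi_0)+\nu\Delta\xi+f,\\
D_tw+\rho^{-1}p_\omega\cdot\nabla\xi&=\nu\Delta w+f_v .
\end{aligned}
\end{equation}
The coefficients are evaluated at $U$, and $\phi=(\phi_0,\dots,\phi_n)$ satisfies $\sum_{i=1}^n\phi_i=0$. We write $\|f\|_*^2=\int|f|_*^2\,dx$.

\begin{lemma}\label{lem:weighted}
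There is $\sigma=\sigma(\cK)\in(0,\delta_0]$ such that, with $\delta=\sigma\epsilon$, the energy
\[
E=\int_{\T^3}\xi\cdot(P^\delta)^{-1}\xi+\rho|w|^2\,dx\simeq\|\xi\|_*^2+\|w\|^2
\]
of a classical solution of \eqref{lin} satisfies
\[
\frac{dE}{dt}+c\big(\epsilon^{-1}\|\cJ\|^2+\kappa\|\nabla\xi_\theta\|^2\big)\le C\big(E+\|\phi\|^2\big)+C\sqrt E\,\big(\|f\|_*+\|f_v\|\big).
\]
\end{lemma}

\begin{proof}
Let $\lambda=(P^\delta)^{-1}\xi$, $y_i=\tilde r_i\cdot\lambda$ and $Z_i=\tilde r_i\cdot\nabla\lambda$. Then $\nabla y=Z+O(|\lambda|)$. Put
\[
\cD=\int_{\T^3}\epsilon[Z]^2+\kappa|\nabla\xi_\theta|^2\,dx .
\]
We write $\cR$ for any quantity bounded by $C(E+\|\phi\|^2)^{1/2}(E+\|\phi\|^2+\cD)^{1/2}$. Since $\delta=\sigma\epsilon$,
\[
|\xi|+\sqrt\epsilon\,|\lambda|\lesssim|\lambda|_\delta,\qquad \epsilon|Z|\lesssim\sqrt\epsilon\,[Z].
\]
By \eqref{Pform} and \eqref{pointwise},
\begin{equation}\label{dP}
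|\lambda\cdot(D_tP^\delta)\lambda|\lesssim|\lambda|_\delta^2,\qquad |((\nabla P^\delta)\lambda)_i|\lesssim\sqrt{\rho_i+\delta}\,|\lambda|,\qquad|((\nabla P^\delta)\lambda)_\theta|\lesssim|\lambda| .
\end{equation}
Apply \eqref{reg3} to each spatial derivative of $\lambda$ in $\nabla\xi=P^\delta\nabla\lambda+(\nabla P^\delta)\lambda$. With \eqref{Aform} this gives
\begin{equation}\label{flux}
\cJ_i=-\epsilon(\sK Z)_i+O\big(\epsilon\sqrt{\rho_i+\delta}\,|\lambda|\big),\qquad\text{so that}\qquad\epsilon^{-1}\|\cJ\|^2\lesssim\cD+E .
\end{equation}
Since $D_t(\lambda\cdot\xi)=2\lambda\cdot D_t\xi-\lambda\cdot(D_tP^\delta)\lambda$, the first bound in \eqref{dP} yields
\[
\frac{dE}{dt}=2\int\lambda\cdot D_t\xi+\rho w\cdot D_tw\,dx+O(E).
\]
We insert \eqref{lin} and examine the terms in turn.

\emph{Sound waves.} By \eqref{reg2},
\[
-2\int(\lambda\cdot a)\diver w+w\cdot(p_\omega\cdot\nabla\xi)\,dx=2\int w\cdot\big((\nabla p_\omega)\cdot\xi-\delta\nabla(\pi\cdot y)\big)dx=\cR .
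\]

\emph{Mass diffusion.} The fluxes sum to zero, so $\lambda\cdot r_i$ may be replaced by $y_i$. By \eqref{flux} and \eqref{reg3}, the contribution is
\[
2\sum_i\int\nabla y_i\cdot(\cJ_i+\epsilon\phi_i)\,dx=-2\epsilon\int Z\cdot\sK Z\,dx+\cR\le-2c_1\epsilon\int[Z]^2dx+\cR ,
\]
where $c_1>0$ depends only on $\cK$.

\emph{Heat conduction.} By \eqref{reg2},
\begin{equation}\label{gradr0}
\nabla(\lambda\cdot r_0)=\theta^{-1}\nabla\xi_\theta-\delta\,\tau\cdot Z+O(|\lambda|_\delta).
\end{equation}
As $\kappa\le1$ and $\delta^2|Z|^2\le\sigma\epsilon[Z]^2$, Young's inequality gives
\[
-2\kappa\int\nabla(\lambda\cdot r_0)\cdot(k\nabla\xi_\theta+\phi_0)\,dx\le-\kappa\int\frac k\theta|\nabla\xi_\theta|^2dx+C_1\sigma\epsilon\int[Z]^2dx+\cR ,
\]
where $C_1$ depends only on $\cK$. We fix $\sigma\le\min(\delta_0,c_1/C_1)$.

\emph{Transport of enthalpy.} Write $\sum_iJ_i\cdot((\hat h_i)_\omega\cdot\nabla\xi)=\epsilon\sum_lV_l\cdot\nabla\xi_l$, where $l$ runs over $1,\dots,n,\theta$ and the $V_l$ are bounded in $W^{1,\infty}$. Integrating by parts and using \eqref{gradr0}, we find the contribution
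\[
2\epsilon\sum_l\int\theta^{-1}\xi_l\,V_l\cdot\nabla\xi_\theta\,dx+\cR .
\]
In case (b) of (H$_3$) we have $\epsilon\lesssim\sqrt\kappa$, so this is $\cR$. In case (a), the constraint $\sum_iJ_i=0$ shows that only $V_\theta$ is nonzero. One more integration by parts then shows that the integral is $O(E)$.

\emph{Remaining terms.} By \eqref{dP} and $\nu\le\epsilon$,
\[
2\nu\int\lambda\cdot\Delta\xi\,dx\le\nu\int-c|\nabla\lambda|_\delta^2+C|\nabla\lambda|_\delta|\lambda|\,dx\le C\nu\|\lambda\|^2\le CE .
\]
Similarly $2\nu\int\rho w\cdot\Delta w\,dx\le CE$. The sources contribute at most $C\sqrt E(\|f\|_*+\|f_v\|)$. Adding up, absorbing $\cR$ and using \eqref{flux} completes the proof.
\end{proof}

\begin{lemma}\label{lem:plain}
Suppose that
\[
D_t\xi+a\diver w=\kappa r_0\diver(k\nabla\xi_\theta+\phi_0)+f,\qquad D_tw+\rho^{-1}p_\omega\cdot\nabla\xi=f_v .
\]
Then $N=\int\xi\cdot S\xi+\rho|w|^2\,dx\simeq\|\xi\|^2+\|w\|^2$ satisfies
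\[
\frac{dN}{dt}+c\kappa\|\nabla\xi_\theta\|^2\le C\big(N+\|\phi_0\|^2\big)+2\int S\xi\cdot f+\rho w\cdot f_v\,dx .
\]
\end{lemma}

\begin{proof}
Multiply the equations by $2S\xi$ and $2\rho w$. By \eqref{Sid}, the first-order terms give $2\int w\cdot((\nabla p_\omega)\cdot\xi)\,dx=O(N)$. The heat conduction term gives $-2\kappa\int\nabla(\xi_\theta/\theta)\cdot(k\nabla\xi_\theta+\phi_0)\,dx$, and Young's inequality concludes the proof.
\end{proof}

\subsection{Nonlinear estimates}
Fix an integer $m\ge4$. We use the Moser inequalities \cite[Chapter 2]{Maj}: for $|\beta|+|\gamma|\le s$ and $|\alpha|\le s$,
\begin{equation}\label{moser}
\begin{aligned}
\|\del^\beta f\,\del^\gamma g\|&\lesssim\|f\|_{L^\infty}\|g\|_{H^s}+\|g\|_{L^\infty}\|f\|_{H^s},\\
\|[\del^\alpha,f]g\|&\lesssim\|\nabla f\|_{L^\infty}\|g\|_{H^{s-1}}+\|g\|_{L^\infty}\|f\|_{H^s}.
\end{aligned}
\end{equation}
For smooth $G$ we also have $\|G(U)\|_{H^s}\lesssim1+\|U\|_{H^s}\lesssim\|U\|_{H^s}$, the last step because $\rho$ is bounded below.

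\begin{proposition}\label{prop:apriori}
If $U$ is smooth and satisfies \eqref{boot}, then
\[
\|U(t)\|_{H^m}^2+\epsilon\|U(t)\|_{H^{m+1}}^2\le Ce^{Ct}\|U(0)\|_{H^{m+1}}^2 .
\]
\end{proposition}

\begin{proof}
Let $N_\alpha$ and $E_\alpha$ be the energies of $(\xi,w)=\del^\alpha(\omega,v)$ in Lemmas \ref{lem:plain} and \ref{lem:weighted}. Set
\[
\mathcal N=\sum_{|\alpha|\le m}N_\alpha\simeq\|U\|^2_{H^m},\qquad \cE=\sum_{|\alpha|=m+1}E_\alpha .
\]
Then $\|U\|^2_{H^{m+1}}\lesssim\mathcal N+\cE$ and $\epsilon\cE\lesssim\|U\|_{H^{m+1}}^2$. By Gr\"onwall's lemma for $\mathcal N+\epsilon\cE$, it suffices to prove
\begin{equation}\label{tiers}
\frac{d\mathcal N}{dt}\le C(\mathcal N+\epsilon\cE),\qquad\frac{d\cE}{dt}\le C(\cE+\epsilon^{-1}\mathcal N).
\end{equation}

\emph{Derivatives of order $|\alpha|\le m$.} Lemma \ref{lem:plain} applies with $\phi_0=[\del^\alpha,k]\nabla\theta$ and
\begin{align*}
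f&=-[\del^\alpha,v\cdot\nabla]\omega-[\del^\alpha,a]\diver v+\kappa[\del^\alpha,r_0]\diver(k\nabla\theta)+\del^\alpha(\nu\Delta\omega-\cM),\\
f_v&=-[\del^\alpha,v\cdot\nabla]v-[\del^\alpha,\rho^{-1}p_\omega]\cdot\nabla\omega+\nu\del^\alpha\Delta v .
\end{align*}
By \eqref{moser}, $\|\phi_0\|\lesssim\|U\|_{H^m}$, and the commutators in $f$ and $f_v$ are bounded in $L^2$ by $C(\|U\|_{H^m}+\kappa\|\nabla\theta\|_{H^m})$. After summation over $\alpha$, the last term is absorbed by the dissipation. Moreover $\|\cM\|_{H^{m-1}}+\nu\|\Delta U\|_{H^{m-1}}\lesssim\epsilon\|U\|_{H^{m+1}}$. After one integration by parts if $\alpha\neq0$, these terms contribute at most $C\epsilon\|U\|^2_{H^{m+1}}$. This proves the first inequality in \eqref{tiers}.

\emph{Derivatives of order $|\alpha|=m+1$.} Now $(\xi,w)$ solves \eqref{lin} with
\begin{align*}
\phi_i&=-([\del^\alpha,\sA]\nabla\omega)_i,\qquad\phi_0=[\del^\alpha,k]\nabla\theta,\qquad f_v=-[\del^\alpha,v\cdot\nabla]v-[\del^\alpha,\rho^{-1}p_\omega]\cdot\nabla\omega,\\
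f&=-[\del^\alpha,v\cdot\nabla]\omega-[\del^\alpha,a]\diver v-\sum_i[\del^\alpha,r_i]\diver J_i+\kappa[\del^\alpha,r_0]\diver(k\nabla\theta)\\
&\qquad-\sum_{i,l}[\del^\alpha,r_0(\hat h_i)_{\omega_l}J_i]\cdot\nabla\omega_l .
\end{align*}
Write $\cJ^\alpha$ for the corresponding $\cJ$, so that $\del^\alpha J_i=\cJ_i^\alpha+\epsilon\phi_i$. By \eqref{moser}, $\|\phi\|+\|f_v\|\lesssim\|U\|_{H^{m+1}}$ and
\begin{align*}
\|f_\theta\|&\lesssim\|U\|_{H^{m+1}}+\|J\|_{H^{m+1}}+\kappa\|\nabla\theta\|_{H^{m+1}}\\
&\lesssim\|U\|_{H^{m+1}}+\sum_{|\beta|=m+1}\big(\|\cJ^\beta\|+\kappa\|\nabla\del^\beta\theta\|\big).
\end{align*}
The last sum is absorbed by the dissipation in Lemma \ref{lem:weighted}.

The singular weight acts only on the components $f_1,\dots,f_n$. The density components of $r_i$ are constant and those of $r_0$ vanish, so
\[
f_i=-[\del^\alpha,v\cdot\nabla]\rho_i-[\del^\alpha,\rho_i]\diver v .
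\]
This is a sum of products $\del^\beta v\,\del^\gamma\rho_i$ with $|\beta|+|\gamma|=m+2$ and $1\le|\gamma|\le m+1$. We estimate their $L^2$ norms after division by $\sqrt{\rho_i+\delta}$.
\begin{itemize}
\item If $|\gamma|=1$, Glaeser's inequality gives the bound $C\|v\|_{H^{m+1}}$.
\item If $|\gamma|=m+1$, then $|\beta|=1$, and \eqref{reg1} gives the bound $C\sqrt{E_\gamma}$.
\item Otherwise $|\beta|,|\gamma|\ge2$. The first inequality in \eqref{moser}, applied to $\nabla^2v$ and $\nabla^2\rho_i$ with $s=m-2$, gives the bound $C\delta^{-1/2}\|U\|_{H^m}$.
\end{itemize}
Summing Lemma \ref{lem:weighted} over $|\alpha|=m+1$ proves the second inequality in \eqref{tiers}.
\end{proof}

\begin{proposition}\label{prop:diff}
Let $\bar U$ solve the limit system on $[0,T]$. Suppose that $\omega,\bar\omega\in\cK$ and that $U,\bar U$ are bounded in $L^\infty(0,T;H^m)$ by $M_1$. Set $\varrho=\epsilon+|\kappa-\bar\kappa|$. Then, for integers $0\le s\le m-2$,
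\begin{equation}\label{diff}
\|U(t)-\bar U(t)\|_{H^s}\le C\big(\|U(0)-\bar U(0)\|_{H^s}+\varrho t\big),\qquad C=C(\cK,M_1,m,T).
\end{equation}
This also holds for $\epsilon=\nu=0$.
\end{proposition}

\begin{proof}
The difference $W=(\xi,w)=U-\bar U$ solves the system of Lemma \ref{lem:plain} with $\phi_0=(k-\bar k)\nabla\bar\theta$ and
\begin{align*}
f&=-w\cdot\nabla\bar\omega-(a-\bar a)\diver\bar v+(\kappa r_0-\bar\kappa\bar r_0)\diver(\bar k\nabla\bar\theta)-\cM+\nu\Delta\omega,\\
f_v&=-w\cdot\nabla\bar v-(\rho^{-1}p_\omega-\bar\rho^{-1}\bar p_\omega)\cdot\nabla\bar\omega+\nu\Delta v .
\end{align*}
Multiplication by a function in $H^{m-2}$ is bounded on $H^s$. Hence $\|\phi_0\|_{H^s}\lesssim\|W\|_{H^s}$ and $\|(f,f_v)\|_{H^s}\lesssim\|W\|_{H^s}+\varrho$.

Apply $\del^\alpha$ with $|\alpha|\le s$. The derivatives of the coefficients up to order $m-2$ are bounded. The commutators therefore add $O(\|W\|_{H^s})$ to $\del^\alpha\phi_0$, and $O(\|W\|_{H^s}+\kappa\|\nabla\xi_\theta\|_{H^s})$ to $\del^\alpha(f,f_v)$, in $L^2$. By Lemma \ref{lem:plain}, the sum $N\simeq\|W\|_{H^s}^2$ of the energies obeys $N'\le CN+C\varrho\sqrt N$. This gives \eqref{diff}.
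\end{proof}

\section{The zero-diffusion limit}\label{sec:limit}

\subsection{Smooth solutions with vanishing partial densities}
In the next two theorems $m\ge4$, and any of the partial densities may vanish on any part of the torus.

\begin{theorem}\label{thm:exist}
For every compact $\cK_0\subset\cO$ and every $M_0>0$ there are $T_0,C>0$ with the following property. Let $(\epsilon,\kappa)$ be admissible, and let $U_0=(\omega_0,v_0)$ satisfy $\omega_0\in\cK_0$ and $\|U_0\|_{H^{m+1}}\le M_0$. Then \eqref{mass}--\eqref{MS} has a unique classical solution on $[0,T_0]$ with data $U_0$, and
\begin{equation}\label{uniform}
\|U(t)\|_{H^m}+\sqrt\epsilon\,\|U(t)\|_{H^{m+1}}\le C .
\end{equation}
For every $\bar\kappa$, the limit system has a unique classical solution in $L^\infty(0,T_0;H^m)$ with data $U_0$.
\end{theorem}

\begin{theorem}\label{thm:conv}
Let $\bar U\in L^\infty(0,T;H^m)$ be a classical solution of the limit system on $[0,T]$, and let $M_0>0$. There are $\epsilon_0,C>0$ with the following property. Let $(\epsilon,\kappa)$ be admissible, and let $U_0$ satisfy $\omega_0\in\cO$ and
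\[
\|U_0\|_{H^{m+1}}\le M_0,\qquad\epsilon+|\kappa-\bar\kappa|+\|U_0-\bar U(0)\|\le\epsilon_0 .
\]
Then the classical solution of \eqref{mass}--\eqref{MS} with data $U_0$ exists on $[0,T]$ and satisfies \eqref{uniform} there. Moreover, for integers $0\le s\le m-2$ and $0\le t\le T$,
\begin{equation}\label{conv}
\|U(t)-\bar U(t)\|_{H^s}\le C\|U_0-\bar U(0)\|_{H^s}+Ct\big(\epsilon+|\kappa-\bar\kappa|\big).
\end{equation}
\end{theorem}

The choices $\bar\kappa=\kappa$ and $\bar\kappa=0$ correspond to the two limits studied in \cite{GT}.

\begin{proof}[Proof of Theorems \ref{thm:exist} and \ref{thm:conv}]
\emph{Step 1: approximation.} Let $0<\nu\le\epsilon$. Mollify $U_0$ at scale $\nu$ with a nonnegative kernel and add $\nu$ to each partial density. For small $\nu$, the resulting data $U_0^\nu$ take values in $\cO^\circ\times\R^3$, and $U_0^\nu\to U_0$ in $H^{m+1}$.

System \eqref{quasi} has the form $\del_tU=\mathsf C(U)\Delta U+G(U,\nabla U)$, with
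\begin{equation}\label{Dmatrix}
\mathsf C=\nu\mathbb I+\operatorname{diag}\big(\epsilon\sD+\kappa k\,r_0\otimes\mathbf e_\theta,\ 0\big),\qquad \sD\xi=\sum_i(\sA\xi)_ir_i .
\end{equation}
On $\cO^\circ$ we have $\xi'\cdot Q\sD\xi=\sum_{i,j}\sM_{ij}(r_i\cdot Q\xi')(r_j\cdot Q\xi)$ and $Qr_0=\mathbf e_\theta/\theta$. Thus $Q(\epsilon\sD+\kappa k\,r_0\otimes\mathbf e_\theta)$ is symmetric and nonnegative, and the eigenvalues of $\mathsf C$ are real and at least $\nu$.

We use the following standard result \cite[Chapter 15, \S8]{Tay}, see also \cite{Ama}. Suppose that the eigenvalues of $\mathsf C$ have positive real part on an open set, and that the data are smooth with values in this set. Then there is a smooth local solution, and it can be continued as long as it stays in a compact subset of the set and is bounded in $H^4$. Call this solution $U^\nu$.

By \eqref{Aform}, its densities satisfy
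\begin{equation}\label{scalar}
\del_t\rho_i=\diver\big((\epsilon D_i+\nu)\nabla\rho_i\big)+\diver\big(\rho_i(\epsilon\,\ell_i\cdot\nabla\omega-v)\big).
\end{equation}
While \eqref{boot} holds, the minimum principle gives $\rho_i\ge\nu e^{-Ct}$. Together with Proposition \ref{prop:apriori}, this shows that $U^\nu$ can be continued as long as \eqref{boot} holds.

\emph{Step 2: the time of existence.} For Theorem \ref{thm:conv}, choose a compact $\cK\subset\cO$ and $d\in(0,1]$ such that $\cK$ contains all points of $\cC$ within distance $d$ of the range of $\bar\omega$. Let $L=1+\sup_t\|\bar U\|_{W^{2,\infty}}$. As long as $t\le T$ and
\begin{equation}\label{close}
\|U^\nu(t)-\bar U(t)\|_{W^{2,\infty}}\le d ,
\end{equation}
the bounds \eqref{boot} hold. Proposition \ref{prop:apriori} then gives \eqref{uniform} for $U^\nu$, with a constant independent of $\epsilon_0$. Proposition \ref{prop:diff} gives $\|U^\nu-\bar U\|\le C\epsilon_0$ for small $\nu$. The interpolation inequality
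\[
\|W\|_{W^{2,\infty}}\lesssim\|W\|^{1-7/(2m)}\|W\|_{H^m}^{7/(2m)}
\]
shows that, if $\epsilon_0$ is small, \eqref{close} holds at $t=0$ and improves to the same bound with $d/2$. By continuity, $U^\nu$ exists and satisfies \eqref{close} on $[0,T]$.

For Theorem \ref{thm:exist}, repeat the argument with $U_0$ in place of $\bar U(t)$, choosing $\cK$, $d$ and $L$ in terms of $\cK_0$ and $M_0$. Proposition \ref{prop:diff} is replaced by the bound $\|U^\nu(t)-U_0^\nu\|\le Ct$, which follows from \eqref{pointwise}. The argument closes for $t\le T_0(\cK_0,M_0)$.

\emph{Step 3: passage to the limit.} For fixed $\epsilon$, the family $U^\nu$ is bounded in $L^\infty_tH^{m+1}$ and $\del_tU^\nu$ is bounded in $L^\infty_tH^{m-1}$. A subsequence converges in $C_tH^m$ as $\nu\to0$. The limit is a classical solution with $\omega\in\cK$, and it inherits \eqref{uniform} and \eqref{conv}.

To solve the limit system, take $\kappa=\max(\bar\kappa,\epsilon)$ and let $\epsilon\to0$. By \eqref{uniform}, a subsequence converges in $C_tH^s$ for all $s<m$ to a classical solution in $L^\infty_tH^m$. It is unique by Proposition \ref{prop:diff}.

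\emph{Step 4: uniqueness.} Let $U$ and $U'$ be classical solutions of \eqref{mass}--\eqref{MS} with the same data. Then $W=U-U'$ solves \eqref{lin} with $\nu=0$,
\[
\phi_i=-\big((\sA(\omega)-\sA(\omega'))\nabla\omega'\big)_i,\qquad\phi_0=(k(\omega)-k(\omega'))\nabla\theta' ,
\]
and with sources that satisfy $|f|+|f_v|\lesssim|W|+|\cJ|$. Lemma \ref{lem:weighted} gives $dE/dt\le C(\epsilon)E$, and hence $W=0$.
\end{proof}

\subsection{Bounded solutions}
We now drop all control on the derivatives of $U$, and assume instead that $\bar U$ has positive densities. The relative entropy of \cite{GT} is
\begin{equation}\label{Idef}
I(U|\bar U)=\tfrac12\rho|v-\bar v|^2+\rho e-\bar\rho\bar e-\sum_i\bar\mu_i(\rho_i-\bar\rho_i)-\bar\theta(\rho\eta-\bar\rho\bar\eta).
\end{equation}

\begin{theorem}\label{thm:relen}
Let $\cK\subset\cO$ be the product of a compact convex set of densities and a compact interval of temperatures. Let $(\epsilon,\kappa)$ be admissible. Let $U$ and $\bar U$ be classical solutions on $[0,T]$ of \eqref{mass}--\eqref{MS} and of the limit system, with $\omega,\bar\omega\in\cK\cap\cO^\circ$. Then $I(U|\bar U)\simeq|U-\bar U|^2$ and
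\[
\sup_{0\le t\le T}\int_{\T^3}I(U|\bar U)\,dx\le C\int_{\T^3}I(U_0|\bar U_0)\,dx+C\big(\epsilon^2+|\kappa-\bar\kappa|^2\big).
\]
The constants depend on $\cK$, $T$, $C_0$, $\sup_t\|\bar U\|_{W^{2,\infty}}$ and $\min_{i,x,t}\bar\rho_i$, but not on $U$.
\end{theorem}

\begin{proof}
Set $W=U-\bar U$, $\vartheta=\log(\theta/\bar\theta)$ and $\tilde g_i=\nabla\bar\mu_i+\theta^{-1}(\hat h_i-\mu_i)\nabla\bar\theta$. Define
\begin{equation}\label{Xdef}
X_i=e^{-\vartheta}g_i-\tilde g_i=\nabla(e^{-\vartheta}\mu_i-\bar\mu_i)+\hat h_ie^{-\vartheta}\nabla\vartheta .
\end{equation}
In the appendix we show that $I\simeq|W|^2$ and
\begin{equation}\label{relin}
\frac d{dt}\int I\,dx+c\kappa\|\nabla\vartheta\|^2\le C\big(\|W\|^2+|\kappa-\bar\kappa|^2\big)+\int J\cdot X\,dx .
\end{equation}
Write $|X|_\sM^2=X\cdot\sM X$, and for $i<n$ put $X_i'=X_i-X_n$ and $q_i=e^\vartheta(\sM\tilde g)_i$. Since $J=-\epsilon e^\vartheta\sM(X+\tilde g)$,
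\begin{equation}\label{JX}
J\cdot X=-\epsilon e^\vartheta|X|_\sM^2-\epsilon\,q\cdot X' .
\end{equation}
By \eqref{Mform}, $|\tilde g|_\sM^2\lesssim\sum_i\rho_i(1+\log^2\rho_i)\lesssim1$, so $|q\cdot X'|\lesssim|X|_\sM$. Young's inequality would now give an error of order $\epsilon$. To do better, we show that $q\cdot X'$ is a total derivative to leading order.

Let $\tilde h_i=\hat h_i-\hat h_n$. For $i<n$ define
\[
\varphi_i=e^{-\vartheta}(\mu_i-\mu_n)-(\bar\mu_i-\bar\mu_n)+\int_0^\vartheta\tilde h_i(\bar\rho_1,\dots,\bar\rho_n,\bar\theta e^s)\,e^{-s}ds .
\]
By \eqref{Xdef},
\[
X_i'-\nabla\varphi_i=\big(\tilde h_i(\omega)-\tilde h_i(\bar\rho_1,\dots,\bar\rho_n,\theta)\big)e^{-\vartheta}\nabla\vartheta+O(|\vartheta|).
\]
The first term on the right vanishes in case (a) of (H$_3$). In both cases, therefore,
\begin{equation}\label{Xphi}
\epsilon|X'-\nabla\varphi|\lesssim|W|\big(\epsilon+\sqrt\kappa\,|\nabla\vartheta|\big).
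\end{equation}

The function $\varphi$ need not be bounded uniformly in $U$, so we truncate it. Truncated relative chemical potentials are also used in \cite{Dru}. Fix $\cT\in C_c^\infty(\R^{n-1};\R^{n-1})$ with $\cT(\varphi)=\varphi$ for $|\varphi|\le1$. Note that
\[
\varphi_i=\bar\theta(R_i\log\rho_i-R_n\log\rho_n)+O(1),
\]
and that the largest $\rho_i$ is at least $\rho/n$. Hence all partial densities are bounded below where $\varphi\in\operatorname{supp}\cT$. There $|X'|\lesssim|X|_\sM$, by \eqref{Mform}.

Let $\bar q$ be the value of $q$ at $\omega=\bar\omega$. It is a $C^1$ function of $x$ determined by $\bar U$. We have
\begin{equation}\label{split}
q\cdot X'=\bar q\cdot\nabla\cT(\varphi)+\big(q-\cT'(\varphi)^\top\bar q\big)\cdot X'+\bar q\cdot\cT'(\varphi)(X'-\nabla\varphi).
\end{equation}
Choose $d>0$, depending on $\bar U$ and $\cK$, so small that $|\omega-\bar\omega|\le d$ implies $\rho_i\ge\bar\rho_i/2$ and $|\varphi|\le1$. Where $|\omega-\bar\omega|\le d$, we have $\cT'=\mathbb I$ and $|q-\bar q|+|\varphi|\lesssim|W|$. Elsewhere $|W|\ge d$, the function $\cT(\varphi)$ is bounded, and the middle term of \eqref{split} is $O(|X|_\sM)$. So everywhere $|\cT(\varphi)|\lesssim|W|$, and the middle term is $O(|W||X|_\sM)$.

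Integrate the first term of \eqref{split} by parts, and use \eqref{JX} and \eqref{Xphi}:
\begin{align*}
\int J\cdot X\,dx&\le\int-c\epsilon|X|_\sM^2+C|W|\big(\epsilon+\epsilon|X|_\sM+\sqrt\kappa\,|\nabla\vartheta|\big)dx\\
&\le C\big(\epsilon^2+\|W\|^2\big)+C\sqrt\kappa\,\|W\|\,\|\nabla\vartheta\| .
\end{align*}
The last term is absorbed in \eqref{relin}, and Gr\"onwall's lemma finishes the proof.
\end{proof}

We comment on what is not covered. Compared with \cite{GT}, we assume $C^\infty$ constitutive functions and $k>0$. We allow solutions to approach the boundary of $\cC$ only if the free energy has the logarithmic singularity of (H$_1$), whereas \cite{GT} allows this for free energies that are $C^3$ up to the boundary. Without (H$_3$), the proof of Theorem \ref{thm:relen} gives the error $\epsilon+|\kappa-\bar\kappa|^2$, and we do not know if this can be improved. Finally, when a density of $\bar U$ vanishes we need the data $U_0$ to be bounded in $H^{m+1}$. Whether $L^2$ stability then holds for all bounded solutions remains open.

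\section{Sharpness of the results}\label{sec:sharp}

\subsection{The rate of convergence}

\begin{proposition}\label{prop:rate}
In Theorem \ref{thm:conv} let $U_0=\bar U(0)$, and suppose that $\diver(\sA(\omega_0)\nabla\omega_0)\not\equiv0$. There are $c,t_0>0$, independent of $\epsilon$ and $\kappa$, such that $\|U(t)-\bar U(t)\|\ge c\epsilon t$ for $t\le t_0$ if $\kappa=\bar\kappa$. If in addition $\theta_0$ is not constant, then for all $\kappa$ allowed in Theorem \ref{thm:conv},
\[
\|U(t)-\bar U(t)\|\ge ct\big(\epsilon+|\kappa-\bar\kappa|\big),\qquad t\le t_0 .
\]
\end{proposition}

\begin{proof}
Write \eqref{mass}--\eqref{energy} as $\del_tV(U)+\diver(\Phi_0(U)+\epsilon\Phi_1(U)+\kappa\Phi_2(U))=0$. Here $V$ denotes the conserved variables, $\Phi_0$ the Euler flux, $\Phi_1=\epsilon^{-1}(J,0,\sum_i\hat h_iJ_i)$ and $\Phi_2=(0,0,-k\nabla\theta)$. Let $\varrho=\epsilon+|\kappa-\bar\kappa|$. By \eqref{conv} and \eqref{uniform}, $\|U-\bar U\|_{H^1}\lesssim\varrho t$ and $\|U-U_0\|_{H^1}\lesssim t$. Subtracting the two systems and integrating in time, we get
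\[
\big\|V(U)-V(\bar U)+t\epsilon\diver\Phi_1(U_0)+t(\kappa-\bar\kappa)\diver\Phi_2(U_0)\big\|_{H^{-1}}\lesssim\varrho t^2 .
\]
By assumption $\diver\Phi_1(U_0)$ has a nonzero mass component. The mass components of $\diver\Phi_2(U_0)$ vanish, and its energy component is nonzero if $\theta_0$ is not constant. In that case the two functions are linearly independent. Both claims follow for small $t$.
\end{proof}

The hypothesis holds, for instance, if $\theta_0$ is constant, the densities are positive and $J\not\equiv0$ initially. Indeed, then $\sum_i\int\mu_i\diver J_i\,dx=\epsilon\int g\cdot\sM g\,dx>0$. It persists under small perturbations of $\theta_0$. In particular the error term in Theorem \ref{thm:relen} is optimal too.

\subsection{The condition $\kappa\gtrsim\epsilon^2$}
Consider the binary mixture with $b_{12}=k=1$ and
\begin{equation}\label{example}
\begin{gathered}
\rho\psi=\theta\sum_{i=1}^2\rho_i\log Y_i+\frac{\rho^2}2-\frac{(\theta-1)^2}2,\\
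\hat h_1=\frac{\rho e+p}\rho+Y_2(\rho-1),\qquad\hat h_2=\frac{\rho e+p}\rho-Y_1(\rho-1).
\end{gathered}
\end{equation}
The matrix in (H$_1$) has eigenvalues $\theta$ and $\rho$, so (H$_1$) and (H$_2$) hold with $\cO=\cC$. We have $p=\frac12\rho^2+\frac12(\theta-1)^2$ and $\rho c_v=\theta$, and the temperature equation in \eqref{quasi} is
\[
\theta D_t\theta+\theta(\theta-1)\diver v+\diver((\rho-1)J_1)=\kappa\Delta\theta .
\]
The state $\bar U$ given by $\bar\rho=\bar\theta=1$, $\bar v=0$ and $\bar Y_1=\frac12-\frac14\sin x_1$ is a stationary solution of the limit system.

\begin{theorem}\label{thm:counter}
For the mixture \eqref{example}, let $m\ge4$, $b>0$ and $\kappa=\epsilon^{2+b}$. There are smooth data $U_0^\epsilon$, bounded in $H^{m+1}$ and converging to $\bar U$ in $H^m$, with the following property. For no $T>0$ and no sequence $\epsilon\to0$ do the classical solutions with data $U^\epsilon_0$ exist on $[0,T]$ and remain uniformly bounded in $H^4$.
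\end{theorem}

The proof uses a short sound pulse, which grows at a rate of order $\epsilon^2/\kappa$. As in \cite{FSV}, the nonlinear terms are controlled by interpolation with the norm that is assumed to be bounded.

\begin{proof}
\emph{Step 1: the data.} Set
\[
q=m-\tfrac{11}4,\qquad a_0=\frac1{16q},\qquad\alpha=\frac{a_0\epsilon}4,\qquad\kappa'=\frac\kappa{1+\alpha},\qquad\Lambda=\kappa^{-4},\qquad A=\Lambda^{-m-1},
\]
and
\[
\Gamma=\frac{\alpha^2}{2a_0\kappa'},\qquad\Gamma_\pm=(1\pm2a_0)\Gamma,\qquad t_*=\frac{q\log\Lambda}\Gamma .
\]
Then $\Gamma\simeq\epsilon^{-b}$, so $t_*\to0$, and
\begin{equation}\label{growth}
Ae^{\Gamma_\pm t_*}=\Lambda^{-4+\frac14\pm\frac18}.
\end{equation}
Write $x=x_1$ and use norms on the circle. Take $\chi\in C_c^\infty(-1,1)$ with $\|\chi''''\|_{L^2}=1$, and define the periodic functions
\[
\Psi=\Lambda^{-1/2}\chi'''(\Lambda(x+t)),\qquad\Phi=\del_x\Psi=\del_t\Psi .
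\]
They satisfy $\|\Phi\|=1$, $\|\Psi\|\lesssim\Lambda^{-1}$ and $\|\Phi\|_{H^{-4}}\lesssim\Lambda^{-4}$. The data are
\[
\rho=1+A\Phi(\cdot,0),\qquad v=(-A\Phi(\cdot,0),0,0),\qquad\theta=1+\alpha,\qquad Y_1=\bar Y_1 .
\]
They are bounded in $H^{m+1}$ and converge to $\bar U$ in $H^m$.

Suppose that along a sequence $\epsilon\to0$ the solutions exist on $[0,T]$ and are bounded in $H^4$. Each single pair $(\epsilon,\kappa)$ is admissible for some $C_0$, so uniqueness holds. Hence the solutions depend only on $(x,t)$, and $v$ has a single nonzero component. We work on $[0,t_*]$ with $\epsilon$ small. There $\omega$ stays in a fixed compact subset of $\cO^\circ$, and $\del_tU$ is bounded in $H^2$. The function $j=J_1/(\epsilon(1+\alpha))$ is therefore uniformly Lipschitz in $(x,t)$. At $\bar U$ we have $J_1=\frac\epsilon4\cos x$, so $j=\frac14\cos x+o(1)$ uniformly.

The perturbation $W=(r,v,\vartheta)=(\rho-1,v,\theta-1-\alpha)$ solves
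\begin{equation}\label{pert}
r_t+v_x=N_1,\qquad v_t+r_x+\alpha\vartheta_x=N_2,\qquad\vartheta_t+(\alpha v+\epsilon jr)_x-\kappa'\vartheta_{xx}=N_3,
\end{equation}
with $|N|\lesssim|W|(|W|+|W_x|+|W_{xx}|)$. Interpolation with the $H^4$ bound gives $\|N\|\lesssim\|W\|_{L^\infty}\|W\|_{H^2}\lesssim\|W\|^{11/8}$. In particular $\|N\|\lesssim\Lambda^{-1}\|W\|$ as long as $\|W\|\le\Lambda^{-3}$.

\emph{Step 2: upper bound.} Let $\mathcal W=\int r^2+v^2+a_0\vartheta^2\,dx$. As long as $\|W\|\le\Lambda^{-3}$,
\[
\tfrac12\mathcal W'=\int\vartheta_x\big(a_0\epsilon jr-(1-a_0)\alpha v\big)dx-a_0\kappa'\|\vartheta_x\|^2+O(\Lambda^{-1}\mathcal W).
\]
The square of the bracket is at most $(2+o(1))\alpha^2(r^2+v^2)$. Using the fraction $1-a_0$ of the dissipation in Young's inequality, we obtain
\[
\tfrac12\mathcal W'+a_0^2\kappa'\|\vartheta_x\|^2\le\frac{1+o(1)}{1-a_0}\,\Gamma\,\mathcal W\le\Gamma_+\mathcal W .
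\]
Hence
\begin{equation}\label{upper}
\|W(t)\|\lesssim Ae^{\Gamma_+t},\qquad\int_0^te^{-2\Gamma_+s}\|\vartheta_x\|^2ds\lesssim\kappa^{-1}A^2 .
\end{equation}
By \eqref{growth}, this gives $\|W\|\lesssim\Lambda^{-29/8}\ll\Lambda^{-3}$. So these bounds hold on all of $[0,t_*]$.

\emph{Step 3: lower bound.} Let $u=r-v$, $z=r+v$ and $\beta_\pm=\frac12(\epsilon j\pm\alpha)$. Then
\[
u_t-u_x=\alpha\vartheta_x+N_1-N_2,\qquad z_t+z_x=-\alpha\vartheta_x+N_1+N_2,\qquad\alpha v+\epsilon jr=\beta_-u+\beta_+z .
\]
Put $\mathfrak r=\Lambda^{-1}(\|W\|+\|\vartheta_x\|)$. Since $\int\vartheta\Phi\,dx=-\int\vartheta_x\Psi\,dx=O(\mathfrak r)$, we find
\begin{align*}
\frac d{dt}\int u\Phi\,dx&=\alpha\int\vartheta_x\Phi\,dx+O(\mathfrak r),\\
\frac d{dt}\int\vartheta\Psi\,dx&=-\kappa'\int\vartheta_x\Phi\,dx+\int(\beta_-u+\beta_+z)\Phi\,dx+O(\mathfrak r),\\
\frac d{dt}\int\beta_+z\Psi\,dx&=2\int\beta_+z\Phi\,dx+O(\mathfrak r).
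\end{align*}
On the support of $\Phi$ we have $\beta_-(x,t)=\beta_-(-t,t)+O(\Lambda^{-1})$. Therefore
\[
\mathcal X=\int u\Phi\,dx+\frac\alpha{\kappa'}\int\big(\vartheta-\tfrac12\beta_+z\big)\Psi\,dx
\]
satisfies $\mathcal X(0)=2A$ and $\mathcal X'=\gamma(t)\mathcal X+O(\kappa^{-2}\mathfrak r)$, where
\[
\gamma(t)=\frac\alpha{\kappa'}\beta_-(-t,t)=\big(4j(-t,t)-a_0\big)\Gamma\ge\Gamma_- .
\]
By \eqref{upper} and $e^{(\Gamma_+-\Gamma_-)t_*}=\Lambda^{1/4}$,
\[
e^{-\int_0^{t_*}\gamma\,dt}\,\mathcal X(t_*)=2A+O\big(\kappa^{-5/2}\Lambda^{-3/4}A\big)=\big(2+O(\kappa^{1/2})\big)A .
\]
Thus $\mathcal X(t_*)\ge Ae^{\Gamma_-t_*}=\Lambda^{-4+1/8}$. On the other hand,
\[
|\mathcal X(t_*)|\lesssim\Lambda^{-4}\|u\|_{H^4}+\kappa^{-1}\Lambda^{-1}\|W\|\lesssim\Lambda^{-4}.
\]
This is a contradiction for small $\epsilon$.
\end{proof}

\section{Multicomponent ideal gases}\label{sec:gas}

The ideal gas mixture of \cite[Section 5]{GT} has
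\[
\rho\psi=\theta\sum_iR_i\rho_i\log\rho_i-\theta\log\theta\sum_ic_i\rho_i,\qquad p=\theta\sum_iR_i\rho_i,\qquad\hat h_i=(c_i+R_i)\theta,
\]
with constants $R_i,c_i>0$. For smooth positive $b_{ij}$ and $k$, hypotheses (H$_1$), (H$_2$) and case (a) of (H$_3$) hold with $\cO=\cC$. So Theorems \ref{thm:exist} and \ref{thm:conv} apply with no relation between $\epsilon$ and $\kappa$, and the only conditions on the range of the data are $\rho_i\ge0$, $\rho>0$ and $\theta>0$. Theorem \ref{thm:relen} applies to all solutions with $\rho_i>0$ and with $\rho$ and $\theta$ between positive constants.

Let us explain why two symmetrizers were used. Consider a state with $\rho_2=\dots=\rho_n=0$, and suppose $R_1\ne R_2$. By \eqref{Aform}, the diffusion matrix $\sD$ in \eqref{Dmatrix} satisfies $\sD a=0$ and $\sD\mathbf e_2=D_2(r_2-r_1)$. If a symmetric matrix $S'$ satisfied $S'a=p_\omega$ and made $S'\sD$ symmetric, we would have $p_\omega\cdot\sD\mathbf e_2=\mathbf e_2\cdot S'\sD a=0$. However,
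\[
p_\omega\cdot(r_2-r_1)=(R_2-R_1)\Big(\theta+\frac p{\rho c_v}\Big)\ne0 .
\]

Finally, we show that the dependence on $\min\bar\rho_i$ in Theorem \ref{thm:relen} cannot be removed.

\begin{proposition}\label{prop:infinite}
Fix $\epsilon>0$ and $\kappa=\bar\kappa$. Let $U_0$ be smooth with $\omega_0\in\cC$, and suppose that $\rho_{1,0}$ vanishes on a nonempty open set but not identically. For $s\in[0,1]$, add $s$ to each initial partial density, and let $U^s$ and $\bar U^s$ be the solutions on $[0,T_0]$ given by Theorem \ref{thm:exist}. These are bounded in $H^m$ uniformly in $s$, and $I(U^s|\bar U^s)=0$ at $t=0$ for $s>0$. Nevertheless, for each $t\in(0,T_0]$,
\[
\int_{\T^3}I(U^s|\bar U^s)(x,t)\,dx\to\infty\qquad\text{as }s\to0 .
\]
\end{proposition}

\begin{proof}
For $s>0$ all densities are positive, by \eqref{scalar}. By compactness and uniqueness, $U^s\to U^0$ and $\bar U^s\to\bar U^0$ uniformly. The density $\bar\rho_1^0$ solves the continuity equation, so at time $t$ it still vanishes on an open set. The density $\rho_1^0$ solves the uniformly parabolic equation \eqref{scalar} with $\nu=0$. By the strong maximum principle it is positive for $t>0$. From \eqref{Idef},
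\[
I(U^s|\bar U^s)\ge R_1\bar\theta^s\rho_1^s\log(\rho_1^s/\bar\rho_1^s)-C .
\]
The right-hand side is bounded below, and Fatou's lemma gives the claim.
\end{proof}

\appendix

\section{The relative entropy identity}

We derive \eqref{relin} in the setting of Theorem \ref{thm:relen}, by a variant of the computation in \cite[Appendix D]{GT}. Write $w=v-\bar v$, $\xi=\omega-\bar\omega$ and $\bar D_t=\del_t+\bar v\cdot\nabla$.

The quantity $I-\frac12\rho|w|^2$ is the sum of two terms. The first is the relative function of $\rho\psi(\cdot,\bar\theta)$ in the densities, and the second is $\int_{\bar\theta}^\theta\rho c_v(\rho_1,\dots,\rho_n,s)(1-\bar\theta/s)\,ds$. By (H$_1$), the Hessian of $\rho\psi$ in the densities is bounded below on $\cK\cap\cO^\circ$. Hence $I\gtrsim|W|^2$. Next, the functions $p$, $\rho e$ and $\rho\eta$ are bounded on $\cK$ and smooth near the range of $\bar\omega$. Their Taylor remainders at $\bar\omega$ of first and second order are therefore $O(|\xi|)$ and $O(|\xi|^2)$ on all of $\cK$. In particular $I\lesssim|W|^2$.

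With $\eta_i^*=(\hat h_i-\mu_i)/\theta$, the solution $U$ satisfies the entropy identity \cite[Section 3]{GT}
\[
\del_t(\rho\eta)+\diver\Big(\rho\eta v-\frac{\kappa k\nabla\theta}\theta+\sum_i\eta_i^*J_i\Big)=\frac{\kappa k|\nabla\theta|^2}{\theta^2}-\frac{J\cdot g}\theta .
\]
By \eqref{const},
\[
I=\big(\rho e+\tfrac12\rho|v|^2\big)-\rho v\cdot\bar v+\tfrac12\rho|\bar v|^2-\bar\theta\rho\eta-\sum_i\bar\mu_i\rho_i+\bar p .
\]
We differentiate the integral of each term, using \eqref{mass}--\eqref{energy}, the entropy identity, $\bar\rho\bar D_t\bar v=-\nabla\bar p$, and $\bar D_t\bar p=\bar\rho\bar\eta\bar D_t\bar\theta+\sum_i\bar\rho_i\bar D_t\bar\mu_i$. The result is
\begin{align*}
\frac d{dt}\int I\,dx={}&-\int\rho w\cdot(w\cdot\nabla)\bar v\,dx+\int w\cdot\Big(\frac\rho{\bar\rho}\nabla\bar p-\rho\eta\nabla\bar\theta-\sum_i\rho_i\nabla\bar\mu_i\Big)dx\\
&-\int(p-\bar p)\diver\bar v+(\rho\eta-\bar\rho\bar\eta)\bar D_t\bar\theta+\sum_i\xi_i\bar D_t\bar\mu_i\,dx\\
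&-\kappa\int k\big(\bar\theta|\nabla\vartheta|^2+\nabla\bar\theta\cdot\nabla\vartheta\big)dx+\int J\cdot X\,dx .
\end{align*}
The bracket in the first line vanishes at $\omega=\bar\omega$, so this line is $O(\|W\|^2)$. By \eqref{Qid} and the limit system, the part of the integrand in the second line that is linear in $\xi$ equals
\[
\xi\cdot\bar Q\big(\bar a\diver\bar v+\bar D_t\bar\omega\big)=\bar\kappa\,\frac{\theta-\bar\theta}{\bar\theta}\diver(\bar k\nabla\bar\theta)=\bar\kappa\,\vartheta\diver(\bar k\nabla\bar\theta)+O(|\xi|^2).
\]
Integrating by parts, we arrive at
\begin{align*}
\frac d{dt}\int I\,dx+\kappa\int k\bar\theta|\nabla\vartheta|^2dx={}&-\kappa\int(k-\bar k)\nabla\bar\theta\cdot\nabla\vartheta\,dx+(\kappa-\bar\kappa)\int\vartheta\diver(\bar k\nabla\bar\theta)\,dx\\
&+\int J\cdot X\,dx+O(\|W\|^2).
\end{align*}
Young's inequality gives \eqref{relin}.

\end{document}
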